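\documentclass[reqno]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}

\subjclass[2020]{Primary: 52B60; Secondary: 05A15, 11R18, 52A10}
\keywords{Reinhardt polygon, dihedral composition, vanishing sum of roots of unity.}

\begin{document}

\title{A short proof that most Reinhardt polygons are sporadic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Reinhardt polygons} are the convex $n$-gons of largest perimeter for a given diameter, when $n$ is not a power of $2$.
Those without rotational symmetry are called \textit{sporadic}, and the rest \textit{periodic}.
Hare and Mossinghoff proved that the sporadic ones form the majority for almost all $n$.
We give a short proof of this theorem, by making independent choices in the cosets of a subgroup of the $2n$th roots of unity.
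The same idea shows, without a computer search, that the first such $n$ is $105$, and it counts the sporadic polygons exactly when $n$ is even and has just two odd prime divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

An equilateral convex $n$-gon is a \textit{Reinhardt polygon} if it is inscribed in a Reuleaux polygon whose vertices are all among its own.
Unless $n$ is a power of $2$, these are exactly the convex $n$-gons that maximize the perimeter for a given diameter \cite{Reinhardt22}, and they also maximize the width for a given diameter or perimeter \cite{BezdekFodor00,AudetHansenMessine09}.

Their enumeration rests on a classical description due to Reinhardt \cite{Reinhardt22}, which we use in the form given in \cite[Section~1]{HareMossinghoff13}.
The diameters joining the vertices of the Reuleaux polygon form a star with angles $k_1\pi/n$, \ldots, $k_\ell\pi/n$, where $[k_1,\ldots,k_\ell]$ is a composition of $n$ and $\ell$ is odd.
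Congruence of polygons corresponds to equivalence of compositions under cyclic shifts and reversal, and an equivalence class is called a \textit{dihedral composition}.
Put $\zeta=e^{i\pi/n}$ and $s_j=k_1+\cdots+k_j$, with $s_0=0$.
A composition of $n$ into an odd number $\ell$ of parts comes from a Reinhardt polygon if and only if
\begin{equation}\label{eqnReinhardt}
F(\zeta)=0, \quad\text{where}\quad F(z)=\sum_{j=0}^{\ell-1}(-1)^jz^{s_j}.
\end{equation}
The polygon is \textit{periodic} if its composition is a repetition of a shorter block, and \textit{sporadic} otherwise.
We write $E_0(n)$ and $E_1(n)$ for the numbers of periodic and of sporadic Reinhardt $n$-gons up to congruence, and $E(n)$ for their sum.

Mossinghoff \cite{Mossinghoff11} found a closed formula for $E_0(n)$, showed that $E_1(n)=0$ when $n$ has only one odd prime divisor, and conjectured that nevertheless $E_1(n)>E_0(n)$ for almost all $n$.
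Hare and Mossinghoff determined when sporadic polygons exist in \cite{HareMossinghoff13}, and then proved the conjecture in \cite{HareMossinghoff19}.

\begin{thm}[Hare and Mossinghoff]\label{thmMain}
The positive integers $n$ with $E_1(n)>E_0(n)$ have natural density $1$.
\end{thm}

Their proof builds polynomials $F$ for $n=pqr$ out of overlapping blocks of coefficients, arranged according to a composition of $r$.
It verifies that the signs alternate and that the polynomials are distinct, estimates how many of them are periodic, and compares the number of remaining dihedral classes with an asymptotic formula for $E_0(n)$.
For fixed $p$ and $q$, the resulting lower bound on $E_1(n)/E_0(n)$ is linear in $r$.

In this article we deduce Theorem~\ref{thmMain} from the following inequality, whose proof needs none of those steps.

\begin{thm}\label{thmRatio}
If $p<q$ are the two smallest odd primes dividing $n$, then
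\[
\frac{E(n)}{E_0(n)} > \frac{1}{8n}\left(1+\frac{2^p-2}{2^q}\right)^{n/(pq)}.
\]
\end{thm}

The idea is to describe a polygon by the directions of its sides, which form a set of $2n$th roots of unity with sum $0$.
Each coset of the $2pq$th roots of unity can be made to contribute $0$ by using either regular $p$-gons or regular $q$-gons, and the choice is free in every coset.
The gain over the periodic case is then exponential in $n$.
It absorbs all losses from symmetry, and we never have to decide which of the polygons we construct are sporadic.
Apart from \eqref{eqnReinhardt}, the proof of Theorem~\ref{thmMain} uses only the Chinese remainder theorem and the divergence of the sum of the reciprocals of the primes.

Several ingredients have appeared before.
The encoding by one root of unity from each antipodal pair is used by Mulansky and Potschka \cite{MulanskyPotschka24}, and by Akiyama and Kamae \cite[Section~5]{AkiyamaKamae22}, who also exhibit the $2^{n/p}$ solutions with $p$-fold symmetry.
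Assembling vanishing sums of roots of unity from regular polygons, one coset at a time, is classical \cite{deBruijn53,LamLeung00}, and the number $(2^p+2^q-2)^r$ below is familiar from the enumeration of vanishing subsets \cite{OEIS}.
Mixing two primes is the idea behind the constructions in \cite{HareMossinghoff13,HareMossinghoff19}: the count in \cite[Theorem~3.1]{HareMossinghoff19} is what one gets here by prescribing in advance the prime used in each coset.
Our closing density argument also follows \cite{HareMossinghoff19} in outline.
The simplification comes from counting all assignments of primes to cosets at once.

The same viewpoint gives short proofs of the other two theorems of \cite{HareMossinghoff19}.
The first is the case $r=2$ of the next statement, and the second was originally obtained by a large computation.

\begin{thm}\label{thmTwoPrimes}
Let $n=pqr$ be even, where $p$ and $q$ are distinct and are the only odd primes dividing $n$.
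Put $N(k)=(2^p+2^q-2)^k-2^{pk}-2^{qk}+2^k$.
Then
\[
E_1(n)=\frac{N(r)}{4n}+\frac{N(r/2)}{4}.
\]
In particular, $E_1(2pq)=(2^{p-1}-1)(2^{q-1}-1)/(pq)$.
\end{thm}

\begin{thm}[Hare and Mossinghoff]\label{thm105}
The least $n$ with $E_1(n)>E_0(n)$ is $105$.
\end{thm}

Section~\ref{secConstruction} gives the construction, and Section~\ref{secCounting} proves Theorems~\ref{thmMain} and~\ref{thmRatio}.
Sections~\ref{secTwoPrimes} and~\ref{sec105}, which are not needed for those proofs, treat Theorems~\ref{thmTwoPrimes} and~\ref{thm105}.

\section{Constructing Reinhardt polygons}\label{secConstruction}

Let $\mu_m$ denote the group of $m$th roots of unity.
If $X$ is a finite set of roots of unity with $X=-X$, then a \textit{half} of $X$ is a subset that contains exactly one member of each pair $\{z,-z\}$.
A half is \textit{balanced} if its elements sum to $0$.
The dihedral group $D$ of order $4n$ consists of the rotations $z\mapsto wz$ and the reflections $z\mapsto w/z$ with $w\in\mu_{2n}$, and it permutes the balanced halves of $\mu_{2n}$.
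We call a balanced half of $\mu_{2n}$ \textit{periodic} if some rotation other than the identity fixes it, and \textit{sporadic} otherwise.

\subsection{Polygons as balanced halves}
We first restate Reinhardt's criterion in these terms.

\begin{lem}\label{lemDictionary}
The congruence classes of Reinhardt $n$-gons are in bijection with the $D$-orbits of balanced halves of $\mu_{2n}$.
Periodic polygons correspond to periodic halves.
\end{lem}

\begin{proof}
A half $S$ cuts $\mu_{2n}$ into an even number $2\ell$ of maximal runs of consecutive points, lying alternately in $S$ and in $-S$.
Negation advances each run by $\ell$ places and exchanges $S$ with $-S$.
Hence $\ell$ is odd, and the lengths of the runs read $k_1,\ldots,k_\ell,k_1,\ldots,k_\ell$ for some composition $[k_1,\ldots,k_\ell]$ of $n$.
Conversely, any composition of $n$ with $\ell$ odd yields a half: cut $\mu_{2n}$ into runs of these lengths and keep every other run.
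The cyclic sequence of lengths determines $S$ up to rotation, and a reflection reverses it.
So the $D$-orbits of halves correspond to the dihedral compositions of $n$ into an odd number of parts.

Rotate $S$ so that its run of length $k_1$ begins at $1$.
The runs then begin at the points $\zeta^{s_j}$ with $0\leq j<2\ell$, where $s_{j+\ell}=s_j+n$.
Summing a geometric series over each run of $S$, and using $(-1)^\ell\zeta^n=1$, we get
\[
(1-\zeta)\sum_{z\in S}z=\sum_{j=0}^{2\ell-1}(-1)^j\zeta^{s_j}=2F(\zeta).
\]
Thus $S$ is balanced exactly when \eqref{eqnReinhardt} holds.

Finally, the composition repeats a shorter block exactly when a rotation by some $w\neq\pm1$ permutes the runs, that is, when $wS=S$ or $-wS=S$.
Since $-S\neq S$, this says that a rotation other than the identity fixes $S$.
\end{proof}

\subsection{The construction}
Halves with a prescribed rotational symmetry are easy to count.

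\begin{lem}\label{lemInvariant}
Let $t>1$ be odd, and let $X$ be a finite union of cosets of $\mu_{2t}$.
Then $X$ has exactly $2^{\abs{X}/(2t)}$ halves that are invariant under $\mu_t$, and all of them are balanced.
\end{lem}

\begin{proof}
Each coset of $\mu_{2t}$ consists of two antipodal regular $t$-gons, $u\mu_t$ and $-u\mu_t$.
An invariant half is a choice of one of the two in every coset, and the vertices of each $t$-gon sum to $0$.
\end{proof}

\begin{lem}\label{lemMix}
If $n=pqr$, where $p$ and $q$ are distinct odd primes, then $\mu_{2n}$ has at least $(2^p+2^q-2)^r$ balanced halves.
\end{lem}

\begin{proof}
Split $\mu_{2n}$ into the $r$ cosets of $\mu_{2pq}$.
By Lemma~\ref{lemInvariant}, each coset has $2^q$ halves invariant under $\mu_p$, and $2^p$ invariant under $\mu_q$, of which $2$ are invariant under both.
All of these $2^p+2^q-2$ halves are balanced.
Choose one of them in each coset and take the union.
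\end{proof}

\subsection{Example}
Let $n=30$, so the two cosets of $\mu_{30}$ are the even and the odd powers of $\zeta$.
Take the five triangles formed by the $\zeta^a$ with $a\equiv0,2,4,6,8 \pmod{20}$, and the three pentagons formed by those with $a\equiv1,3,5\pmod{12}$.
The run lengths of this half give $[7,1,1,4,1,1,1,1,1,2,1,1,1,1,6]$, one of the three sporadic $30$-gons.

\section{Counting Reinhardt polygons}\label{secCounting}

\begin{proof}[Proof of Theorem~\ref{thmRatio}]
Write $n=pqr$.
A $D$-orbit has at most $4n$ elements, so Lemmas~\ref{lemDictionary} and~\ref{lemMix} give
\[
E(n)\geq\frac{(2^p+2^q-2)^r}{4n}.
\]
The rotations that fix a periodic half form a nontrivial subgroup of $\mu_{2n}$.
It omits $-1$, so it contains $\mu_t$ for some odd prime $t\mid n$.
By Lemma~\ref{lemInvariant}, the number of periodic halves is therefore positive and at most
\begin{equation}\label{eqnPeriodic}
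\sum_{\substack{t\mid n\\ t\text{ an odd prime}}}2^{n/t}<2\cdot2^{qr},
\end{equation}
since the exponents $n/t$ are distinct positive integers, the largest being $qr$.
Hence $0<E_0(n)<2\cdot2^{qr}$, and the theorem follows on dividing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Fix $y\geq5$.
If at least two odd primes $t\leq y$ divide $n$, then Theorem~\ref{thmRatio} gives
\[
\frac{E(n)}{E_0(n)}>\frac{(1+2^{-y})^{n/y^2}}{8n},
\]
and the right side exceeds $2$ once $n$ is large.
So, with finitely many exceptions, every $n$ with $E_1(n)\leq E_0(n)$ is divisible by at most one odd prime $t\leq y$.
By the Chinese remainder theorem, the integers with the latter property have density
\[
\biggl(1+\sum_t\frac{1}{t-1}\biggr)\prod_t\Bigl(1-\frac1t\Bigr)\leq(1+2L)e^{-L},
\qquad L=\sum_t\frac1t,
\]
where $t$ runs over the odd primes up to $y$.
As $y\to\infty$ we have $L\to\infty$, so this bound tends to $0$.
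The set of $n$ with $E_1(n)\leq E_0(n)$ thus has density $0$.
\end{proof}

Replacing $2$ by $1+f(n)$ in this proof shows more: for any function $f\geq1$ with $\log f(n)=o(n)$, we have $E_1(n)>f(n)E_0(n)$ for almost all $n$.

\section{The case of two odd primes}\label{secTwoPrimes}

When $n$ has just two odd prime divisors, the construction misses nothing.
This is a variant of de Bruijn's theorem on vanishing sums with two primes \cite{deBruijn53,LamLeung00}, and the case $r=1$ is \cite[Theorem~1.1]{HareMossinghoff13}.
We include the short proof.

\begin{lem}\label{lemComplete}
Let $n=pqr$, where $p$ and $q$ are distinct and are the only odd primes dividing $n$.
Then every balanced half of $\mu_{2n}$ arises from the construction in Lemma~\ref{lemMix}, and exactly $N(r)$ of them are sporadic.
\end{lem}

\begin{proof}
Write a balanced half as $\bigcup_{j=0}^{r-1}\zeta^jS_j$, where each $S_j$ is a half of $\mu_{2pq}$.
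Since $2n$ and $2pq$ have the same prime divisors, $\zeta$ has degree $\varphi(2n)/\varphi(2pq)=r$ over $\mathbb{Q}(\mu_{2pq})$.
Hence each $S_j$ is balanced.

Fix $j$, let $\alpha$ and $\beta$ generate $\mu_p$ and $\mu_q$, and define a $p\times q$ matrix of signs $\epsilon_{ab}$ by requiring $\epsilon_{ab}\alpha^a\beta^b\in S_j$.
Then
\[
\sum_{a=0}^{p-1}\alpha^a\sum_{b=0}^{q-1}\epsilon_{ab}\beta^b=0.
\]
The minimal polynomial of $\alpha$ over $\mathbb{Q}(\beta)$ is $1+z+\cdots+z^{p-1}$, so the inner sums are all equal.
That of $\beta$ over $\mathbb{Q}$ is $1+z+\cdots+z^{q-1}$, so any two rows of the matrix differ by a constant vector.
If all rows are equal, then $S_j$ is invariant under $\mu_p$.
If two rows differ, then one of them has every entry $+1$, so all rows are constant and $S_j$ is invariant under $\mu_q$.

Thus there are exactly $(2^p+2^q-2)^r$ balanced halves.
The periodic ones are those invariant under $\mu_p$ or $\mu_q$, and by Lemma~\ref{lemInvariant} they number $2^{qr}+2^{pr}-2^r$.
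\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTwoPrimes}]
We apply Burnside's lemma to the action of $D$ on the $N(r)$ sporadic halves.
No rotation other than the identity fixes any of them.
Consider the reflection $z\mapsto\zeta^a/z$.
If $a$ is even, it sends $i\zeta^{a/2}$, which lies in $\mu_{2n}$ because $n$ is even, to its negative, and so it fixes no half.

If $a$ is odd, the reflection sends $\zeta^j\mu_{2pq}$ to $\zeta^{a-j}\mu_{2pq}$, which is a different coset because $r$ is even.
A balanced half fixed by it is therefore specified by free choices, as in Lemma~\ref{lemMix}, in one coset from each of the $r/2$ pairs.
This half is sporadic unless the choices are all invariant under $\mu_p$ or all invariant under $\mu_q$.
So each of the $n$ reflections with $a$ odd fixes $N(r/2)$ sporadic halves, and the formula follows.
For $r=2$, note that $N(1)=0$ and $N(2)=2(2^p-2)(2^q-2)$.
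\end{proof}

For $n=60$, $84$, $90$, and $140$, the formula gives $4\,392$, $161\,028$, $5\,385\,768$, and $633\,528$.
These agree with the computed values in \cite[Table~1]{HareMossinghoff19}.

\section{The case $n=105$}\label{sec105}

With a third odd prime available, the cosets need not be balanced individually.

\begin{proof}[Proof of Theorem~\ref{thm105}]
Let $\omega$ generate $\mu_7$.
If $S_0$, \ldots, $S_6$ are halves of $\mu_{30}$ that all have the same sum, then $\bigcup_{j=0}^6\omega^jS_j$ is a balanced half of $\mu_{210}$.
By Lemma~\ref{lemComplete}, there are $38$ halves of $\mu_{30}$ with sum $0$.
Negation permutes them, so for each $u\in\mu_{30}$ exactly $19$ of them contain $-u$.
Replacing $-u$ by $u$ produces $19$ halves with sum $2u$.
Hence $\mu_{210}$ has at least $38^7+30\cdot19^7=158\cdot19^7$ balanced halves.
Discarding the periodic ones, whose number is at most the sum in \eqref{eqnPeriodic}, we obtain
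\[
E_1(105)\geq\frac{158\cdot19^7-2^{35}-2^{21}-2^{15}}{420}>254\,000\,000.
\]
The closed formula of \cite{Mossinghoff11} gives $E_0(105)=245\,518\,324$, which is smaller.

Now let $n<105$, so that at most two odd primes divide $n$.
If there is none, then no Reinhardt $n$-gon exists \cite{Reinhardt22}, and if there is one, then $E_1(n)=0$ by \cite{Mossinghoff11}.
Otherwise, write $n=pqr$ with $p<q$ as in Lemma~\ref{lemComplete}, and put $\lambda=1+(2^p-2)/2^q$, so that $\lambda<5/4$.
The $2^{qr}$ halves invariant under $\mu_p$ lie in orbits of size at most $4n/3$.
There are at most $(\lambda^r-1)2^{qr}$ sporadic halves, and they lie in orbits of size at least $2n$.
Thus
\[
E_0(n)\geq\frac{3\cdot2^{qr}}{4n}
\quad\text{and}\quad
E_1(n)\leq\frac{(\lambda^r-1)2^{qr}}{2n},
\]
so $E_1(n)\leq E_0(n)$ whenever $\lambda^r\leq5/2$.
This condition holds if $r\leq4$, which leaves only $n=75$ and $n=90$.
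It also holds for $n=75$, where $\lambda^r=(19/16)^5<2.4$.
Finally, Theorem~\ref{thmTwoPrimes} gives $E_1(90)=5\,385\,768<2^{30}/120\leq E_0(90)$.
\end{proof}

\end{document}
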